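\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\la}{\lambda}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\heat}{\left(\frac{\partial}{\partial t}-\Delta_{\om_t}\right)}

\begin{document}

\setcounter{tocdepth}{1}

\title[Smoothing by the twisted K\"ahler-Ricci flow]{A short proof of the smoothing property of the twisted K\"ahler-Ricci flow}
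\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guedj and Zeriahi proved that the twisted K\"ahler-Ricci flow on a compact K\"ahler manifold instantly turns a positive closed current with zero Lelong numbers into a K\"ahler form. We give a short proof of this theorem, and of the uniqueness of the flow, which uses neither Ko\l{}odziej's estimate nor an auxiliary Monge-Amp\`ere equation.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a compact connected K\"ahler manifold $(X,\om)$ of dimension $n$, with K\"ahler class $\alpha_0=\{\om\}$, and a smooth closed real $(1,1)$-form $\eta$. This note is about the twisted K\"ahler-Ricci flow
\begin{equation}\label{eq:KRF}\tag{KRF}
\frac{\partial \om_t}{\partial t}=-\Ric(\om_t)+\eta
\end{equation}
with singular initial data in $\alpha_0$. Set
$$
T_{\max}:=\sup\left\{t\ge 0 \,|\, \alpha_0+t\{\eta-\Ric(\om)\} \text{ is nef}\right\}.
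$$
Our aim is a simple proof of the following statement.

\medskip

\noindent{\bf Theorem A.}
{\it Let $T_0\in\alpha_0$ be a positive closed current all of whose Lelong numbers vanish. There is exactly one smooth family of K\"ahler forms $(\om_t)_{0<t<T_{\max}}$ which solves \eqref{eq:KRF} and tends weakly to $T_0$ as $t\to0$.}

\medskip

Existence, together with uniqueness of the \emph{maximal} solution, is the main theorem of Guedj and Zeriahi \cite{GZ17}. It followed the work of Song and Tian \cite{ST17}, where the initial potential is continuous. Uniqueness without maximality is due to Di Nezza and Lu \cite{DNL17}. We also recover the finer form of the result of \cite{GZ17}, in which the potentials converge in capacity or in energy (Theorem \ref{thm:main}).

The proof in \cite{GZ17} calls twice on Ko\l{}odziej's theorem \cite{Kol98}. It is used first to solve a degenerate elliptic Monge-Amp\`ere equation, which supplies a barrier, and then to bound the oscillation of the potential $\f_t$. A lower bound for $\dot\f_t$ and a Laplacian estimate come next. The extensions in \cite{DNL17,To17} rest on the same pluripotential tools. Di Nezza, Guedj and Lu \cite[Proposition 1.15]{DGL26} have recently streamlined the bounds on $\dot\f_t$ when the class of $\om_t$ is constant, but they keep the elliptic barrier.

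\smallskip

The proof given here needs neither Ko\l{}odziej's theorem, nor the elliptic equation, nor a separate lower bound for $\dot\f_t$. It has three steps.
\begin{enumerate}
\item Comparing a solution with an accelerated copy of itself gives an inequality between its values at three times (Proposition \ref{pro:three}). This single inequality bounds $\dot\f_t$ from above, replaces the barrier in all questions of convergence at time zero, and yields uniqueness.
\item The bound on $\dot\f_t$ makes $\om_t^n$ very small wherever $\f_t$ is very negative. On the other hand, the change of variables formula prevents $\om_t^n$ from being small in $L^2$ near a minimum of $\f_t$. Hence $\f_t$ is bounded from below (Proposition \ref{pro:C0}).
\item The Schwarz lemma bounds $\om_t$ from below. Since $\om_t^n$ is bounded from above, so is $\om_t$ (Proposition \ref{pro:C2}).
\end{enumerate}
The classical facts that we quote are listed in Section \ref{sec:tools}. No result of \cite{GZ17} is assumed.

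\smallskip

Each step has antecedents. The bound on $\dot\f_t$ comes from \cite[Proposition 3.1]{GZ17}, and its self-improving factor $e^{\f_t/t}$ is exploited, by means of capacities, in \cite[Section 3]{DNL17}. Rescaling time is an old device \cite{BC81}, which Guedj, Lu and Zeriahi applied to Monge-Amp\`ere flows \cite{GLZ21}. Proposition \ref{pro:three} is a weak form of the semi-concavity in time found in \cite{GLZ20,DGL26}. Step (2) is the Alexandrov-Bakelman-Pucci argument, brought to the complex Monge-Amp\`ere equation by Cheng-Yau and B\l{}ocki \cite{Blo05,Blo11}. We use it in the form given by Sz\'ekelyhidi \cite{Sze18}; see \cite{PZ19} for flows with smooth initial data. The parabolic Schwarz lemma is due to Song and Tian \cite{ST07}, and it is paired with a volume bound in \cite{Zha09,CLT20}. Our contribution is to show that these elementary arguments are enough for Theorem A, and in particular that the flow can serve as its own barrier.

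The extensions treated in \cite[Sections 6 and 7]{GZ17} (positive Lelong numbers, nef classes, log terminal varieties) are not considered here.

\section{Setting up the proof}

\subsection{The scalar equation}

We write $dd^c=i\partial\bar\partial$; other normalizations differ by a harmless rescaling. If a volume form $\mu$ has density $e^h$ in holomorphic coordinates, we set $\Ric(\mu)=-dd^ch$, so that $\Ric(\om)=\Ric(\om^n)$. Fix a smooth positive volume form $\mu$ and put
$$
\chi:=\eta-\Ric(\mu),\qquad \theta_t:=\om+t\chi .
$$
A \emph{solution} on a time interval $I$ is a function $\f\in\mathcal C^\infty(I\times X)$ such that the forms $\om_t:=\theta_t+dd^c\f_t$ are K\"ahler and
\begin{equation}\label{eq:CMAF}\tag{CMAF}
\dot\f_t=\log\left[\frac{(\theta_t+dd^c\f_t)^n}{\mu}\right].
\end{equation}
\emph{Subsolutions} and \emph{supersolutions} are defined in the same way, with $\le$ and $\ge$ respectively. Applying $dd^c$ to \eqref{eq:CMAF} shows that $(\om_t)$ solves \eqref{eq:KRF}.

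Set $V=\int_X\om^n$. The energy of a smooth $\theta$-psh function $u$, where $\theta$ is a K\"ahler form, is
$$
E_\theta(u):=\frac1{(n+1)V}\sum_{k=0}^n\int_X u\,(\theta+dd^cu)^k\wedge\theta^{n-k}.
$$
It is non-decreasing in $u$, and it extends to all $\theta$-psh functions by taking limits along decreasing sequences (see \cite{BBGZ13}).

We shall deduce Theorem A from the following result, which contains \cite[Theorem 1.1]{GZ17}.

\begin{thm}\label{thm:main}
Assume that $\f_0$ is $\om$-psh and has zero Lelong numbers. Then \eqref{eq:CMAF} has exactly one solution $\f$ on $]0,T_{\max}[$ such that $\f_t\to\f_0$ in $L^1(X)$ as $t\to0$. It lies above every subsolution having the same limit. In addition:
\begin{itemize}
\item[(a)] if $\f_0$ is bounded, then $\f$ is bounded on $]0,T]\times X$ for each $T<T_{\max}$, and $\f_t\to\f_0$ in capacity;
\item[(b)] if $E_\om(\f_0)>-\infty$, then the convergence holds in energy, i.e.\ $E_{\theta_t}(\f_t)\to E_\om(\f_0)$.
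\end{itemize}
\end{thm}

\subsection{Classical tools}\label{sec:tools}

We use the following facts.

\begin{itemize}
\item[(F1)] \emph{Smooth initial data} \cite{Cao85,Tsu88,TZ06}. Every smooth strictly $\om$-psh function is the initial value of a solution on $[0,T_{\max}[$. (This also follows from short time existence and the estimates below.)

\item[(F2)] \emph{Regularization} \cite{Dem92,BK07}. Every $\om$-psh function is the limit of a decreasing sequence of smooth strictly $\om$-psh functions.

\item[(F3)] \emph{Skoda's theorem} \cite{Sko72}. If an $\om$-psh function $u$ has zero Lelong numbers, then $e^{-pu}\in L^1(X)$ for all $p>0$.

\item[(F4)] \emph{The Chern-Lu inequality} \cite{Lu68,Yau78}. There is a constant $B=B(X,\om)$ such that for every K\"ahler form $\om'$, with $\Delta_{\om'}=\tr_{\om'}dd^c$,
$$
\Delta_{\om'}\log\tr_{\om'}\om\ \ge\ \frac{\langle\Ric(\om'),\om\rangle_{\om'}}{\tr_{\om'}\om}-B\tr_{\om'}\om .
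$$

\item[(F5)] \emph{Evans-Krylov and Schauder estimates} \cite[Theorem 4.1.4]{BG13}. Suppose that a solution on $[a,b]$ satisfies $|\f|\le M$ and $M^{-1}\om\le\om_t\le M\om$. For $a<a'<b$, its $\mathcal C^k$-norm on $[a',b]\times X$ is bounded in terms of $k,M,a,a',b$ and $(X,\om,\chi,\mu)$.

\item[(F6)] \emph{Compactness and Hartogs' lemma} (see \cite{GZ05}). For fixed $A>0$, the $A\om$-psh functions of mean zero form a compact subset of $L^1(X)$. If $A\om$-psh functions $u_k$ tend to $u$ in $L^1(X)$, then $\sup_Xu_k\to\operatorname{ess\,sup}_Xu$.
\end{itemize}

For item (a) of Theorem \ref{thm:main} only, we also use that a sequence of $\om$-psh functions decreasing to a bounded function converges in capacity \cite[Proposition 3.7]{GZ05}.

\subsection{Conventions}\label{sec:conv}

Fix $0<T<T_{\max}$. The class of $\theta_T$ lies strictly between $\alpha_0$ and a nef class, so it is K\"ahler. Choose a smooth function $f$ with $\theta_T+T\,dd^cf>0$. The substitution
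$$
(\chi,\ \mu,\ \f_t)\longmapsto(\chi+dd^cf,\ e^f\mu,\ \f_t-tf)
$$
preserves \eqref{eq:CMAF}, the forms $\eta$ and $\om_t$, and the initial value. In proving estimates on $[0,T]$ we may therefore assume that, for some constant $K$,
\begin{equation}\label{eq:K}
K^{-1}\om\le\theta_t\le K\om\qquad\text{for }0\le t\le T .
\end{equation}
The letter $C$ stands for positive constants which depend only on $(X,\om,\chi,\mu,T)$.

\section{Bounds on the potential}

\subsection{Comparison principle}

\begin{lem}\label{lem:comp}
If $u$ is a subsolution and $v$ is a supersolution on $[a,b]$, then $u_t-v_t\le\max_X(u_a-v_a)$ for all $t\in[a,b]$.
\end{lem}

\begin{proof}
Let $\e>0$ and suppose that $u-v-\e t$ is maximal at a point where $t>a$. At that point $\dot u\ge\dot v+\e$ and $0<\theta_t+dd^cu_t\le\theta_t+dd^cv_t$. The second inequality forces $\dot u\le\dot v$, a contradiction. So the maximum is reached at $t=a$, and we let $\e\to0$.
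\end{proof}

\subsection{An inequality between three times}

\begin{prop}\label{pro:three}
Let $\f$ be a solution on $[a,c]$, let $0<\la\le1$, and set $b=(1-\la)a+\la c$. Then
\begin{equation}\label{eq:three}
\f_b\ \ge\ (1-\la)\f_a+\la\f_c+n(b-a)\log\la .
\end{equation}
\end{prop}

\begin{proof}
For $t\in[a,b]$, define $\tau\in[a,c]$ by $t=(1-\la)a+\la\tau$ and set
$$
u_t:=(1-\la)\f_a+\la\f_\tau+n(t-a)\log\la .
$$
Since $\theta_t$ is affine in $t$, we have $\theta_t+dd^cu_t=(1-\la)\om_a+\la\om_\tau\ge\la\om_\tau$. Moreover
$$
\dot u_t=\dot\f_\tau+n\log\la=\log\left[\frac{(\la\om_\tau)^n}{\mu}\right].
$$
Thus $u$ is a subsolution with $u_a=\f_a$, and Lemma \ref{lem:comp} gives $u_b\le\f_b$.
\end{proof}

\begin{cor}\label{cor:dot}
If $\f$ is a solution on $[a,c]$ with $a<c$, then $\displaystyle \dot\f_c\le n+\frac{\f_c-\f_a}{c-a}$.
\end{cor}

\begin{proof}
The left-hand side of \eqref{eq:three} minus its right-hand side is non-negative for $\la\le1$ and vanishes at $\la=1$. Its derivative at $\la=1$, namely $(c-a)\dot\f_c-(\f_c-\f_a)-n(c-a)$, is therefore non-positive.
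\end{proof}

\subsection{Bounding $\f_t$ from both sides}

\begin{prop}\label{pro:C0}
Let $\f$ be a solution on $[0,T]$ with $\f_0\le0$. For $0<t\le T$,
$$
-C-\frac t2\log\int_Xe^{-2\f_0/t}\,d\mu\ \le\ \f_t\ \le\ C .
$$
\end{prop}

\begin{proof}
By \eqref{eq:K} the function $Ct$ is a supersolution for $C$ large. This gives the upper bound.

By compactness, every point of $X$ is the center of a holomorphic chart containing the closed unit ball $\overline\B\subset\C^n$, on which $C^{-1}dd^c|z|^2\le\om\le C\,dd^c|z|^2$. By \eqref{eq:K} there is a uniform $\delta>0$ such that $\delta\,dd^c|z|^2\le\theta_t$ on all these balls. Fix $t$, set $m=\min_X\f_t$, and take the chart centered at a point where this minimum is reached. Consider
$$
v:=\f_t+\delta|z|^2,\qquad P:=\{z\in\B\,|\,D^2v(z)\ge0\ \text{ and }\ v(z)\le m+\delta\},
$$
where $D^2v$ is the real Hessian. Note that $dd^cv\le\om_t$.

Let $p\in\R^{2n}$ with $|p|<\delta$. The function $v-\langle p,\cdot\rangle$ equals $m$ at the origin and exceeds $m$ on $\partial\B$, so it reaches its minimum over $\overline\B$ at an interior point. This point belongs to $P$, and $\nabla v=p$ there. Thus $\nabla v(P)\supset\delta\B$, and the change of variables (area) formula yields
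\begin{equation}\label{eq:area}
\delta^{2n}\vol(\B)\le\int_P\det D^2v .
\end{equation}

We now estimate the integrand at a point of $P$. Let $Q=D^2v\ge0$ and let $J$ denote multiplication by $i$. The matrix $\frac12(Q+J^{\top}QJ)$ represents the quadratic form $\xi\mapsto2\sum v_{j\bar k}\xi_j\bar\xi_k$. Hence $dd^cv\ge0$ and, by concavity of $\log\det$,
$$
\det Q\le\det\frac{Q+J^{\top}QJ}{2}=4^n\left(\det v_{j\bar k}\right)^2 .
$$
Since $0\le dd^cv\le\om_t$ and $\om_t^n=e^{\dot\f_t}\mu$, the right-hand side is at most $Ce^{2\dot\f_t}$. Now $\f_t\le v\le m+\delta$ on $P$, so Corollary \ref{cor:dot} gives $\dot\f_t\le n+(m+\delta-\f_0)/t$ there. Inserting this in \eqref{eq:area}, we obtain
$$
1\le C\,e^{2(m+\delta)/t}\int_Xe^{-2\f_0/t}\,d\mu .
$$
Taking logarithms gives the lower bound for $m$.
\end{proof}

\section{Bounds on the metric}

\begin{prop}\label{pro:C2}
Let $0<2\e<T$ and let $\f$ be a solution on $[\e,T]$ with $|\f|\le M$. There is a constant $M'$, depending only on $\e$, $M$ and $(X,\om,\chi,\mu,T)$, such that
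$$
\om/M'\le\om_t\le M'\om\qquad\text{for }2\e\le t\le T .
$$
\end{prop}

\begin{proof}
Set $S:=\tr_{\om_t}\om$. Using \eqref{eq:KRF}, then $\eta\ge-C\om$ and $\langle\om,\om\rangle_{\om_t}\le S^2$, we get
$$
\frac{\partial S}{\partial t}=\langle\Ric(\om_t)-\eta,\om\rangle_{\om_t}\le\langle\Ric(\om_t),\om\rangle_{\om_t}+CS^2 .
$$
The Ricci term cancels the one in (F4), so that for a uniform $C_1>0$,
$$
\heat\log S\le C_1S .
$$
From $\om^n\le S^n\om_t^n$ we get $\dot\f_t\ge-n\log S-C$. Together with \eqref{eq:K} this gives
$$
\heat\f_t=\dot\f_t-n+\tr_{\om_t}\theta_t\ge\frac SK-n\log S-C .
$$
Set $A=K(1+C_1T)$. The function $H:=(t-\e)\log S-A\f_t$ then satisfies
$$
\heat H\le(1+nA)\log S-S+C .
$$
At a point where $H$ is maximal on $[\e,T]\times X$, either $t=\e$, or the left-hand side is non-negative and hence $S\le C$. In both cases $\max H\le C+AM$. It follows that
$$
\log S\le(C+2AM)/\e\qquad\text{on }[2\e,T]\times X .
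$$

On this set the eigenvalues of $\om_t$ with respect to $\om$ are thus bounded away from zero. Their product is bounded from above, because Corollary \ref{cor:dot} on $[\e,t]$ gives $\dot\f_t\le n+2M/\e$. So each of them is bounded from above as well.
\end{proof}

\section{Proof of the main theorem}

\subsection{Constructing the flow}

Let $\f_0$ be as in Theorem \ref{thm:main}. By (F2) there are smooth strictly $\om$-psh functions $\f_{0,j}$ decreasing to $\f_0$. After subtracting a common constant we may assume that $\f_{0,j}\le0$. Let $\f_{t,j}$ be the corresponding solutions given by (F1). By Lemma \ref{lem:comp} they decrease, as $j\to\infty$, to a limit $\f_t$.

Fix $0<3\e<T<T_{\max}$. For $t\ge\e$, Skoda's theorem gives
$$
\int_Xe^{-2\f_{0,j}/t}\,d\mu\le\int_Xe^{-2\f_0/\e}\,d\mu<+\infty .
$$
Proposition \ref{pro:C0} therefore bounds $\f_{t,j}$ on $[\e,T]\times X$ independently of $j$. Proposition \ref{pro:C2} then bounds the metrics from both sides on $[2\e,T]\times X$, and (F5) bounds all derivatives on $[3\e,T]\times X$. Hence the convergence is smooth on compact subsets of $]0,T_{\max}[\,\times X$, and $\f$ is a solution on $]0,T_{\max}[$.

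\subsection{Behavior at time zero}

We now take $T$ so small that $\om/2\le\theta_t\le2\om$ on $[0,T]$; the substitution of Section \ref{sec:conv} is then not needed. Apply \eqref{eq:three} to the approximants with $(a,b,c)=(0,t,T)$. Since $\f_{T,j}\ge\f_T$, we get
\begin{equation}\label{eq:low}
\f_{t,j}\ge\Big(1-\frac tT\Big)\f_{0,j}-\kappa(t),
\qquad\text{where }\ \kappa(t):=\frac tT\max_X|\f_T|+nt\log\frac Tt .
\end{equation}
Note that $\kappa(t)\to0$ as $t\to0$. Letting $j\to\infty$ and using $\f_0\le0$ gives the first inequality in
\begin{equation}\label{eq:sandwich}
\f_0-\kappa(t)\ \le\ \f_t\ \le\ \f_{t,j}\ \le\ \f_{0,j}+C_jt\qquad(0<t\le T).
\end{equation}
The last one holds, for some constant $C_j$, because $\f_{t,j}$ is smooth up to $t=0$.

\subsubsection{Convergence in $L^1$ and in capacity}

By \eqref{eq:sandwich}, wherever $\f_0$ is finite,
$$
|\f_t-\f_0|\le(\f_{0,j}-\f_0)+C_jt+\kappa(t).
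$$
Letting $t\to0$ and then $j\to\infty$ shows that $\f_t\to\f_0$ in $L^1(X)$.

If $\f_0$ is bounded, then \eqref{eq:sandwich} bounds $\f$ near $t=0$. Moreover, for fixed $\e>0$ and $j$, and for $t$ small enough,
$$
\{|\f_t-\f_0|>2\e\}\subset\{\f_{0,j}-\f_0>\e\}.
$$
The capacity of the latter set tends to zero as $j\to\infty$. This proves (a).

\subsubsection{Convergence in energy}

By monotonicity $E_{\theta_t}(\f_t)\le E_{\theta_t}(\f_{t,j})$, and the right-hand side tends to $E_\om(\f_{0,j})$ as $t\to0$. Hence $\limsup_{t\to0}E_{\theta_t}(\f_t)\le E_\om(\f_0)$.

For the opposite inequality, write $\la=t/T$, $u=\f_{0,j}\le0$ and $\om_u=\om+dd^cu$. Then $\theta_t\le(1+\la)\om$ and
$$
0\le\theta_t+(1-\la)dd^cu=(1-\la)\om_u+\la\theta_T\le\om_u+2\la\om .
$$
Therefore
$$
E_{\theta_t}\big((1-\la)u\big)\ge\frac{(1+\la)^n}{(n+1)V}\sum_{k=0}^n\int_Xu\,(\om_u+2\la\om)^k\wedge\om^{n-k}\ge(1+C\la)E_\om(u),
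$$
as one sees by expanding, all the integrals $\int_Xu\,\om_u^l\wedge\om^{n-l}$ being non-positive. By \eqref{eq:low} and monotonicity,
$$
E_{\theta_t}(\f_{t,j})\ge(1+Ct)E_\om(\f_{0,j})-2^n\kappa(t).
$$
Letting $j\to\infty$ and then $t\to0$ gives $\liminf_{t\to0}E_{\theta_t}(\f_t)\ge E_\om(\f_0)$. This proves (b).

\subsection{Uniqueness}

The next statement gives maximality and, by symmetry, uniqueness. It completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{pro:unique}
Let $u$ be a subsolution and $\p$ a solution on $]0,T_{\max}[$, both tending to $\f_0$ in $L^1(X)$ as $t\to0$. Then $u\le\p$.
\end{prop}

\begin{proof}
Fix $t,s>0$ with $t+s<T_{\max}$, and $0<\la<1$. For $0<r\le t$, set
$$
D_r:=(1-\la)u_r+\la\p_{r+s}-\p_{r+\la s}.
$$
We have $(1-\la)\theta_r+\la\theta_{r+s}=\theta_{r+\la s}$. By concavity of $\log\det$, the function $(1-\la)u_r+\la\p_{r+s}$ is thus a subsolution in the time variable $r+\la s$. Lemma \ref{lem:comp} gives
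$$
D_t\le\max_XD_r\qquad\text{for }0<r\le t.
$$

As $r\to0$, the functions $D_r$ remain $A\om$-psh for some fixed $A$, and they tend in $L^1(X)$ to
$$
D_0:=(1-\la)\f_0+\la\p_s-\p_{\la s}.
$$
Applying \eqref{eq:three} to $\p$ on $[a,s]$ and letting $a\to0$, we find that $D_0\le-n\la s\log\la$ almost everywhere. By Hartogs' lemma (F6), it follows that $D_t\le-n\la s\log\la$. Letting $\la\to0$ gives $u_t-\p_t\le0$.
\end{proof}

\subsection{From potentials to currents}

\begin{proof}[Proof of Theorem A]
Write $T_0=\om+dd^c\f_0$ and let $\f$ be given by Theorem \ref{thm:main}. The forms $\om_t=\theta_t+dd^c\f_t$ solve \eqref{eq:KRF} and tend weakly to $T_0$.

Let $(\om_t')$ be another such family. Its class has derivative $\{\chi\}$ and tends to $\alpha_0$, so it equals $\{\theta_t\}$. Fix $c\in\,]0,T_{\max}[$, write $\om'_c=\theta_c+dd^c\p_c$, and set
$$
\p_t:=\p_c+\int_c^t\log\left[\frac{(\om_r')^n}{\mu}\right]dr .
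$$
By \eqref{eq:KRF} we have $\om'_t=\theta_t+dd^c\p_t$, so $\p$ is a solution. Let $I(t)$ be the mean value of $\p_t$ with respect to $\mu$. Since $dd^c\p_t\to dd^c\f_0$, (F6) shows that $\p_t-I(t)$ converges in $L^1(X)$ to $\f_0$ minus its mean value.

We claim that $I(t)$ has a finite limit as $t\to0$. By Jensen's inequality,
$$
I'(t)\le\log\frac{\int_X\theta_t^n}{\mu(X)}
$$
is bounded from above on $]0,c]$, so the limit exists in $]-\infty,+\infty]$. Now apply \eqref{eq:three} to $\p$ with $b=c/2$ and $a\to0$. Then $\la\to1/2$, so $\p_a$ stays bounded from above, which proves the claim.

After adding a constant to $\p$, we thus have $\p_t\to\f_0$ in $L^1(X)$. Theorem \ref{thm:main} gives $\p=\f$, hence $\om'_t=\om_t$.
\end{proof}

\begin{rem}
The hypothesis on the Lelong numbers was used only through the integrability statement (F3). This ingredient is unavoidable, since it follows in turn from the existence of the flow. Indeed, for $0<a<t<T_{\max}$, Jensen's inequality gives
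$$
\int_X\exp\Big(\frac{\f_t-\f_a}{t-a}\Big)d\mu\le\frac1{t-a}\int_a^t\!\!\int_Xe^{\dot\f_r}\,d\mu\,dr\le\max_{0\le r\le t}\int_X\theta_r^n .
$$
Letting $a\to0$ and using Fatou's lemma, we get $e^{-\f_0/t}\in L^1(X)$ for every such $t$.
\end{rem}

\end{document}
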